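\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\ps}{\mathrm{ps}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
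\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{The order of the root stack in the valuative criterion for good moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the order of the root stack in the valuative criterion of Bejleri, Inchiostro and Satriano can be fixed in advance, in terms of the stabilizers of the stack. The orders that work for every DVR form an additive semigroup. We compute its greatest common divisor and prove that every multiple of it beyond a sharp threshold works, with polystable central fiber. We determine the whole semigroup for smooth stacks in positive characteristic and for smooth orthogonal stacks in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Which root stacks can be used in the root stack valuative criterion for good moduli spaces? Our answer involves three integers $d\mid e$ and $b$ attached to the stack. The first two are read off from its stabilizers (Definition \ref{def:index}), and the third from their weights on tangent spaces (Definition \ref{def:Q}).

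\begin{theorem}\label{thm:main}
Let $\cX$ be an Artin stack with affine diagonal, of finite type over a Noetherian scheme $B$, with a good moduli space $\cX\to X$. Let $\Sigma(\cX)$ be the set of $n\geq1$ such that, for every DVR $R$ with fraction field $K$ and residue field $k$, every commutative diagram of solid arrows
\[
\xymatrix@R=3em@C=4em{
&\Spec K\ar@{^{(}->}[dl]\ar[d]\ar[r]&\cX\ar[d]\\
\sqrt[n]{\Spec R}\ar[r]\ar@{-->}[rru]&\Spec R\ar[r]&X}
\]
admits a dashed arrow. Let $\Sigma^{\ps}(\cX)$ be the set of $n$ for which the dashed arrow can always be chosen to send the closed point to the closed point of $\cX\times_Xk$.
\begin{enumerate}
\item The integer $e$ belongs to $\Sigma(\cX)$.
\item Every element of $\Sigma(\cX)$ is divisible by $d$, and for all $n>b$,
\[
n\in\Sigma(\cX)\iff n\in\Sigma^{\ps}(\cX)\iff d\mid n.
\]
The same holds for all $n>re$ if the stabilizers of polystable points have dimension at most $r$ and commutative identity component. Commutativity is automatic in positive characteristic.
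\item We have $\Sigma(\cX)+\Sigma(\cX)\subset\Sigma(\cX)$ and $\Sigma(\cX)+\Sigma^{\ps}(\cX)\subset\Sigma^{\ps}(\cX)$.
\end{enumerate}
\end{theorem}

Both thresholds in (2) are sharp, and every nonempty subsemigroup of $\Z_{>0}$ occurs as some $\Sigma(\cX)$; see Proposition \ref{prop:sharp}.

We call the solid square a \emph{test diagram} and the dashed arrow a \emph{filling of order $n$}. Fillings need not be representable. A filling is \emph{polystable} if its closed point goes to the closed point of $\cX\times_Xk$. Bejleri, Inchiostro and Satriano \cite[Theorem 1.1]{BIS} proved that every test diagram has a filling of some order, and a polystable one if the $K$-point is polystable. We use their theorem as an input. Its order depends on $R$ and on the $K$-point. They obtain a uniform order for classifying stacks of reductive groups with tame Weyl group, by reducing to a finite subgroup \cite[Corollary 1.11 and Remark 4.11]{BIS}.

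For tame stacks the criterion is due to Bresciani and Vistoli \cite{BV}. There the filling is unique up to taking further roots, so the possible orders are the multiples of one integer. With positive dimensional stabilizers a test diagram can have many fillings. For $S$-complete quotient stacks over a $p$-adic ring which are birational to their moduli spaces, Groechenig, Wyss and Ziegler \cite{GWZ} identified the fillings with the rational points of a convex subset of a Bruhat--Tits building, and counted them with an Ehrhart series. Buildings are also used for semistable reduction in GIT in \cite{SW,GO}, and a second approach to a weak form of the criterion appears in \cite[Proposition 4.2]{AHL}. Part (3) of Theorem \ref{thm:main} is a direct expression of this convexity. Our main work is to read off the shape of the convex set from the central fiber of a single filling. Such a central fiber is an object of the following kind.

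\begin{definition}\label{def:index}
A \emph{twisted point} of $\cX$ over a field $k$ is a pair $\gamma=(y,\phi)$, where $y\in\cX(k)$ and $\phi\colon\bmu_{m,k}\to G_y$ is a homomorphism to its stabilizer, for some $m\geq 1$. It is \emph{polystable} if $y$ is closed in $\cX\times_Xk$. Let $Z_\gamma\subset G_y$ be the centralizer of $\phi$. The \emph{index} $\ind\gamma$ is the least $n\geq1$ such that $\phi^n$ factors through a split torus in $Z_\gamma$. Letting $k$ range over all fields, we set
\[
e=\operatorname{lcm}\{\ind\gamma\},\qquad d=\operatorname{lcm}\{\ind\gamma\mid\gamma\text{ is polystable}\}.
\]
\end{definition}

For a tame stack, $d=e$ is the least common multiple of the orders of the subgroups $\bmu_m$ of stabilizers. In general $e$ need not be the smallest element of $\Sigma(\cX)$. It is the exact answer if one does not allow the central fiber to degenerate.

\begin{proposition}\label{prop:e}
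An integer $n\geq1$ is divisible by $e$ if and only if the following holds: for every filling $f$ of every test diagram, the same diagram has a filling of order $n$ whose closed point maps to a generization, in $\cX\times_Xk$, of the image of the closed point under $f$.
\end{proposition}

Finer information is carried by a polyhedron.

\begin{definition}\label{def:Q}
Let $\gamma=(y,\phi)$ be a twisted point, let $S\subset Z_\gamma$ be a maximal split torus, and let $D$ be the diagonalizable group $\phi(\bmu_m)S$. Define $a\colon X^*(D)\to\Q/\Z$ by $\chi(\phi(\zeta))=\zeta^{m\,a(\chi)}$. Let $N_y$ be the normal space to the residual gerbe $\cB G_y$ in $\cX\times_Xk$. Let $\chi_1,\dots,\chi_q$ be the weights of $D$ on $N_y$ which are nontrivial on $S$, with multiplicity, and let $a_j\in(0,1]$ represent $a(\chi_j)$. Put
\begin{align*}
Q&=\{\lambda\in X_*(S)_\Q\mid a_j+\langle\chi_j,\lambda\rangle\geq0\text{ for all }j\},\\
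\Lambda_n&=\{\lambda\in X_*(S)_\Q\mid n(a(\chi)+\langle\chi,\lambda\rangle)=0\text{ in }\Q/\Z\text{ for all }\chi\in X^*(D)\},
\end{align*}
and, writing $Q^\circ$ for the interior of $Q$,
\[
\Sigma(\gamma)=\{n\mid Q\cap\Lambda_n\neq\emptyset\},\qquad\Sigma^\circ(\gamma)=\{n\mid Q^\circ\cap\Lambda_n\neq\emptyset\}.
\]
Let $\rho(\gamma)$ be the rank of the subgroup of $X^*(D)$ generated by the $\chi_j$. Let $\delta(\gamma)$ be the least positive integer killing the torsion of $X^*(D)/\langle\chi_j\mid j\in J\rangle$ for all $J\subset\{1,\dots,q\}$. Finally, $b$ is the maximum of $\rho(\gamma)\delta(\gamma)$ over all polystable twisted points.
\end{definition}

These sets of integers and these numbers do not depend on $S$, and $d$, $e$, $b$ are finite (Section \ref{sec:charts}). For a test diagram $\xi$, let $\Sigma(\xi)$ and $\Sigma^{\ps}(\xi)$ be the sets of orders of its fillings and of its polystable fillings.

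\begin{theorem}\label{thm:local}
Every test diagram $\xi$ has a polystable filling. Let $\gamma=(y,\phi)$ be the central fiber of any such filling.
\begin{enumerate}
\item Every element of $\Sigma(\xi)$ is divisible by $\ind\gamma$.
\item We have $\Sigma(\gamma)\subset\Sigma(\xi)$ and $\Sigma^\circ(\gamma)\subset\Sigma^{\ps}(\xi)$.
\item A multiple $n$ of $\ind\gamma$ lies in $\Sigma^{\ps}(\xi)$ if $n>\rho(\gamma)\delta(\gamma)$, or if $G_y^0$ is commutative and $n>e\dim G_y$.
\end{enumerate}
\end{theorem}

For two classes of smooth stacks we can decide every $n$, including those below the threshold.

\begin{theorem}\label{thm:smooth}
Suppose that $\cX$ is smooth over $B$.
\begin{enumerate}
\item Assume that $G_y^0$ is commutative for all polystable $y$, as is the case if $B$ has positive characteristic. Then
\[
\Sigma(\cX)=\bigcap_\gamma\Sigma(\gamma),\qquad\Sigma^{\ps}(\cX)=\bigcap_\gamma\Sigma^\circ(\gamma),
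\]
where $\gamma$ runs over the polystable twisted points.
\item Assume that $B$ is the spectrum of a field of characteristic $0$ and that $\cX$ is \emph{orthogonal}: at each polystable geometric point $y$, the tangent space carries a nondegenerate $G_y$-invariant quadratic form. Then $\Sigma(\cX)=d\,\Z_{>0}$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:sharp}
Fix any field.
\begin{enumerate}
\item Let $w_0,\dots,w_r$ be positive integers, let $H\subset\Gm^{r+1}$ be the kernel of $t\mapsto\prod t_i^{w_i}$, and let $\cX=[\bA^{r+1}/H]$. Then
\[
\Sigma(\cX)=\Big\{\sum k_iw_i\ \Big|\ k_i\in\Z_{\geq0}\Big\}\setminus\{0\},\qquad\Sigma^{\ps}(\cX)=\Big\{\sum k_iw_i\ \Big|\ k_i\in\Z_{>0}\Big\}.
\]
For $r\geq1$ and $w=(1,\delta,\dots,\delta)$ we have $d=1$, $b=re=r\delta$, and $\Sigma^{\ps}(\cX)=\{n\mid n>b\}$.
\item Let $U$ be a representation of a linearly reductive group $G$, and let $\phi\colon\bmu_m\to G$. The stack $[U^{\oplus\dim U}/G]$ has a test diagram with a polystable filling of central fiber $(0,\phi)$ for which both inclusions in Theorem \ref{thm:local}(2) are equalities.
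\end{enumerate}
\end{proposition}

By part (2), Theorem \ref{thm:local}(2) is the best possible statement in terms of $G_y$, $\phi$ and the set of irreducible constituents of $N_y$.

\begin{remark}
For general $\cX$ and multiples $n\leq b$ of $d$ we only give sufficient conditions. Theorem \ref{thm:smooth}(1) fails for $[\bA^2/\SL_2]$ in characteristic $0$. Indeed $1\in\Sigma^{\ps}(\cX)$, since $\SL_2(K)$ moves any vector into $\pi R^2$, where $\pi$ is a uniformizer. On the other hand $\gamma=(0,\bmu_2\subset\SL_2)$ has $Q=[-\frac12,\frac12]$ and $\Lambda_1=\frac12+\Z$. We also do not know whether the threshold $re$ is valid for noncommutative stabilizers.
\end{remark}

The mixed characteristic criterion \cite[Theorem 1.4]{BIS} also holds with a fixed order, which is independent of the prime.

\begin{theorem}\label{thm:mixed}
Let $\cX$ be a stack with affine diagonal and $X$ an algebraic space, both finitely presented over $\Z$, and let $\cX\to X$ become a good moduli space over $\Q$. There are integers $M,n\geq1$ such that every test diagram over a DVR of mixed characteristic $(0,p)$ with $p\nmid M$ has a filling of order $n$.
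\end{theorem}

\subsection{Applications}

\subsubsection{Deligne--Mumford root stacks}
A root stack is Deligne--Mumford exactly when its order is prime to the residue characteristic. One polystable limit decides whether this can be arranged.

\begin{corollary}\label{cor:tame}
In Theorem \ref{thm:local}, suppose that $k$ has characteristic $p>0$. Then $\xi$ has a filling of order prime to $p$ if and only if $p\nmid\ind\gamma$, and in that case it has a polystable one. This condition holds if $k$ is separably closed and $G_y$ is smooth.
\end{corollary}

\subsubsection{Fano fibrations}
The K-polystable reduction in \cite[Corollary 1.20]{BIS} can be achieved with a root of fixed order.

\begin{corollary}\label{cor:fano}
Fix a dimension and a volume. There are integers $n_0$ and $b$ with the following property. Let $R\supset\mathbb C$ be a DVR and let $Y_K$ be a K-semistable Fano variety over $K$ with these invariants. Then $Y_K$ extends to a family over $\sqrt[n_0]{\Spec R}$ with K-polystable central fiber $Y_0$. If $k$ is algebraically closed and $c$ is the exponent of $\pi_0(\operatorname{Aut}Y_0)$, one may replace $n_0$ by any multiple of $c^2$ greater than $b$.
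\end{corollary}

\subsection{Conventions}
Good moduli spaces are as in \cite{Alper}. Except in Theorem \ref{thm:mixed}, the map $\cX\to X$ is as in Theorem \ref{thm:main}. For a DVR $R$ we fix a uniformizer $\pi$ and compatible roots of it, and normalize the valuation by $v(\pi)=1$. We put $R_n=R[\pi^{1/n}]$ and $R_\infty=\bigcup R_n$, so that $\sqrt[n]{\Spec R}=[\Spec R_n/\bmu_n]$. The \emph{central fiber} of a filling is the twisted point given by its restriction to $\cB\bmu_{n,k}$. We identify a filling with its pullbacks to further root stacks. A bar denotes reduction to $k$.

We write $T\subset\GL_N$ for the diagonal torus. A function $f$ is an \emph{eigenfunction of weight $\chi$} if $f(tz)=\chi(t)f(z)$. Polyhedra are subsets of $\Q$-vector spaces cut out by finitely many weak affine inequalities.

\section{Twisted points and orbits}

This section contains the facts that we need over a field.

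\subsection{Charts and stabilizers}\label{sec:charts}
By \cite[Theorem 6.1]{AHR2} there is a Nisnevich cover $X'\to X$ with $X'$ affine such that $\cX\times_XX'\cong[Y/\GL_N]$, with $Y$ affine of finite type over $X'$. Thus $X'\to X$ is \'etale and every field valued point of $X$ lifts to $X'$. We fix such a \emph{chart}. We also fix finitely many $T$-eigenfunctions generating $\cO(Y)$ over $\cO(X')$, and let $\Omega\subset\Z^N$ be the set of their weights.

\begin{lemma}\label{lem:nice}
If $y\in\cX(k)$ and $k$ has characteristic $p>0$, then $G_y$ is linearly reductive and $G_y^0$ is of multiplicative type.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. By \cite[Theorem 4.12]{AHR1}, the fiber $\cX\times_Xk$ is the quotient of an affine scheme by a linearly reductive group $G$, so $G_y\subset G$. By Nagata's theorem \cite[Theorem 1.2]{HR}, an affine algebraic group scheme is linearly reductive exactly when its identity component is of multiplicative type and has index prime to $p$. This property passes to closed subgroups.
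\end{proof}

Hence in positive characteristic $Z_\gamma$ has a unique maximal split torus. In characteristic $0$ all of them are conjugate under $Z_\gamma(k)$ \cite[Theorem C.2.3]{CGP}. So Definition \ref{def:Q} is independent of $S$, and $\ind\gamma$ is the order of $\phi$ in $\Hom(\bmu_m,D/S)$.

\begin{lemma}\label{lem:finite}
The numbers $\ind\gamma$, $\rho(\gamma)$ and $\delta(\gamma)$ take finitely many values.
\end{lemma}

\begin{proof}
Lift $y$ to $Y(k)$ and translate it so that $D\subset T$. The group $T\cap G_y$ is the intersection of the kernels of some elements of $\Omega$. It centralizes $\phi$, so $S$ is its largest subtorus. Since $S\subset D\subset T\cap G_y$, there are finitely many possibilities for the quotient $X^*(D)$ of $\Z^N$. The index divides the order of its torsion subgroup. The $\chi_j$ are images of elements of $\Omega$, because the differentials of the generators span the cotangent space of the fiber.
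\end{proof}

\subsection{Lattice points}
Part (2) below is the classical bound for the covering radius of a lattice simplex; compare \cite{KL}.

\begin{lemma}\label{lem:lattice}
Let $\gamma$ be a twisted point.
\begin{enumerate}
\item The set $\Lambda_n$ is nonempty if and only if $\ind\gamma\mid n$. It is then a coset of $\frac1nX_*(S)$.
\item Let $F\subset X_*(S)_\Q$ be a polyhedron with nonempty interior whose minimal faces have codimension $\rho$ and all meet $\Lambda_\delta$. Then $F^\circ$ meets $\Lambda_n$ for every multiple $n>\rho\delta$ of $\ind\gamma$.
\item Part (2) applies to $Q$, with $\rho=\rho(\gamma)$ and $\delta=\delta(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $X_*(S)_\Q=\Hom(X^*(D),\Q)$. So $\Lambda_n\neq\emptyset$ exactly when $na$ lifts to $\Q$, that is, when it kills the torsion subgroup $X^*(D/S)$. The second claim is clear.

(2) The minimal faces of $F$ are translates of one subspace $L$. Choose a point of $\Lambda_\delta$ on each. Then $F$ is the sum of the convex hull of these points and a cone generated by elements of $X_*(S)$. Hence $F\cap\Lambda_\delta$ contains points $p_0,\dots,p_\rho$ which are affinely independent modulo $L$. Take $\lambda\in\Lambda_n$ and write
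\[
\lambda\equiv p_0+\sum_{i=1}^\rho c_i(p_i-p_0)\pmod L.
\]
Translation by $\frac\delta n(p_i-p_0)\in\frac1nX_*(S)$ preserves $\Lambda_n$, so we may assume $0<c_i\leq\delta/n$. Then $\sum c_i<1$, and $\lambda\in F^\circ$.

(3) We have $0\in Q^\circ$. A minimal face $\Phi$ has codimension $\rho(\gamma)$ and is the affine space cut out by the equations $a_j+\langle\chi_j,\lambda\rangle=0$ for $j$ in some set $J$. For $\lambda\in\Phi$, the homomorphism $a+\lambda\colon X^*(D)\to\Q/\Z$ factors through $M=X^*(D)/\langle\chi_j\mid j\in J\rangle$. As $\Phi$ is a coset of $\Hom(M,\Q)$, we can choose $\lambda$ so that $a+\lambda$ vanishes on a complement to the torsion of $M$. Then $\lambda\in\Lambda_{\delta(\gamma)}$.
\end{proof}

\subsection{Orbits}
Let $y\in Y(k)$, and let $O\cong\GL_N/G_y$ be its orbit in the fiber $Y\times_{X'}k$. The orbit map can be inseparable, but this does not affect the directions moved by a torus.

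\begin{lemma}\label{lem:tangent}
If $S\subset G_y$ is a split torus, then $\mathfrak{gl}_N\to T_yO$ is surjective on every weight space of nonzero $S$-weight.
\end{lemma}

\begin{proof}
In characteristic $0$ the map is surjective. Otherwise extend scalars to an algebraic closure. By Lemma \ref{lem:nice}, $G_y^0$ lies in a maximal torus $T'$ of $\GL_N$. As $\GL_N/G_y^0\to O$ is \'etale, we have an $S$-equivariant exact sequence
\[
0\to\operatorname{Lie}(T'/G_y^0)\to T_yO\to\mathfrak{gl}_N/\operatorname{Lie}T'\to0.
\]
The torus $S$ acts trivially on the first term, and $\mathfrak{gl}_N$ surjects onto the last.
\end{proof}

The next lemma is an equivariant variant of \cite[Theorem 3.3]{BMRT}, which concerns perfect fields.

\begin{lemma}\label{lem:split}
Let $\phi\colon\bmu_m\to T\cap G_y$ and $\eta\in X_*(T)=\Z^N$. Suppose that $y_0=\lim_{t\to0}\eta(t)y$ exists and lies in $O$. Then $y=uy_0$ for some $u\in\GL_N(k)$ which commutes with $\phi$ and satisfies $(u-1)_{ij}=0$ unless $\eta_i>\eta_j$.
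\end{lemma}

\begin{proof}
The coordinate ring $C$ of the closure of $O$ is graded by $\Z\times\Z/m$ via $(\eta,\phi)$, and the ideal $\fm$ of $y_0$ is homogeneous. Let $J$ be generated by the homogeneous elements of $\fm$ whose degree is not in $\Z_{>0}\times\{0\}$. These all vanish at $y$. The ring $C/J$ is positively graded with degree zero part $k$, so it is generated by $l=\dim\fm/(J+\fm^2)$ elements.

The space $\fm/(J+\fm^2)$ is dual to the part of $T_{y_0}O$ which is fixed by $\phi$ and has positive $\eta$-weight. By Lemma \ref{lem:tangent} at $y_0$, there are matrix units $E_1,\dots,E_l$, commuting with $\phi$ and of positive $\eta$-weight, which map to a basis of this part. Put $u(c)=\prod(1+c_iE_i)$. The map $c\mapsto u(c)y_0$ induces a graded homomorphism $C/J\to k[c_1,\dots,c_l]$. It is surjective by the graded Nakayama lemma, hence bijective because its source has $l$ generators. So $y=u(c)y_0$ for some $c\in k^l$.
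\end{proof}

\section{Preliminary reductions}

Here we describe the fillings of a test diagram $\xi$ in coordinates, reduce to complete DVRs, and produce one polystable filling.

\subsection{Fillings in coordinates}\label{sec:coordinates}
Suppose that $\Spec R\to X$ lifts to $X'$, as it does when $R$ is complete. Put $V=Y\times_{X'}\Spec R=\Spec A$. The $K$-point of $[V/\GL_N]$ gives an $N$-dimensional $K$-vector space $E$. A \emph{frame} is a basis of $E$. It determines a point $x\in V(K)$, and we denote the frame by $x$ as well. The group $\GL_N(K)$ permutes the frames simply transitively.

For $s\in\Q^N$ let $\pi^s=\operatorname{diag}(\pi^{s_1},\dots,\pi^{s_N})$, and put
\[
P(x)=\{s\in\Q^N\mid\pi^sx\in V(R_\infty)\}.
\]
If $f\in A$ is a $T$-eigenfunction of weight $\chi$, then $f(\pi^sx)=\pi^{\langle\chi,s\rangle}f(x)$ has valuation
\[
\ell_f(s)=v(f(x))+\langle\chi,s\rangle.
\]
So $P(x)$ is the polyhedron defined by $\ell_f\geq0$, as $f$ runs over our generators. Let $s\in P(x)\cap\frac1n\Z^N$. The point $\pi^sx\in V(R_n)$ is equivariant for $\phi_s\colon\bmu_n\to T$, $\zeta\mapsto\zeta^{ns}$. It therefore defines a filling of order $n$, denoted $(x,s)$. Its central fiber is $(x_s,\phi_s)$, where $x_s\in V(k)$ is the reduction of $\pi^sx$.

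The following is the building description of \cite{GWZ} in the form that we need.

\begin{lemma}\label{lem:frames}\leavevmode
\begin{enumerate}
\item Any two fillings, of orders $n$ and $n'$, can be written as $(x,s)$ and $(x,s')$ with the same frame $x$ and with $s\in\frac1n\Z^N$, $s'\in\frac1{n'}\Z^N$.
\item Let $x'=hx$. The fillings $(x,s)$ and $(x',\sigma)$ agree if and only if $g=\pi^\sigma h\pi^{-s}$ lies in $\GL_N(R_\infty)$. In that case $\bar gx_s=x'_\sigma$ and $\bar g\phi_s\bar g^{-1}=\phi_\sigma$. For fixed frames, the pairs $(s,\sigma)$ for which this happens form a polyhedron that projects injectively to each factor.
\item Let $s,s'\in P(x)$, let $s''=s+\tau(s'-s)$ with $0<\tau<1$, and let $\eta\in\Z^N$ be a positive multiple of $s'-s$. Then $x_{s''}=\lim_{t\to0}\eta(t)x_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
A filling of order $n$ gives a vector bundle on $\sqrt[n]{\Spec R}$ extending $E$. This is a $\Z/n$-graded $R_n$-lattice in $E\otimes_RR_n$, or equivalently a periodic chain of lattices in $E$. Since $V$ is separated, the lattice determines the filling. Any two periodic chains are split by a common basis, as any two simplices of the building lie in an apartment \cite[\S6.9]{AB}. In such a basis the lattice is $\pi^{-s}R_n^N$ with $s\in\frac1n\Z^N$, and it comes from a filling exactly when $\pi^sx$ is integral. This proves (1) and the first claim of (2).

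The condition on $g$ reads $\sigma_i+v(h_{ij})\geq s_j$ for all $i,j$, together with $\sum\sigma_i+v(\det h)=\sum s_j$. Moreover $\bar g_{ij}\neq0$ forces $\sigma_i-s_j\in\Z$, and in a given frame the lattice determines $s$. The rest of (2) follows.

For (3), let $f$ be a $T$-eigenfunction of weight $\chi$. If $\ell_f(s)>0$, then $\ell_f(s'')>0$ and $f$ vanishes at both $x_s$ and $x_{s''}$. If $\ell_f(s)=0$, then $\langle\chi,\eta\rangle\geq0$. In this case $f(x_{s''})$ is $f(x_s)$ if $\langle\chi,\eta\rangle=0$, and is $0$ otherwise.
\end{proof}

By (2), the filling $(x,s)$ comes from the $n$th root stack if and only if $s\in\frac1n\Z^N$.

\subsection{Passing to the completion}

\begin{lemma}\label{lem:complete}
Let $\xi$ be any test diagram. For each $n$, the fillings of order $n$ of $\xi$ and of its base change to $\widehat R$ have the same central fibers.
\end{lemma}

\begin{proof}
Fillings pull back to $\widehat R$, so we must descend one. As $X'\to X$ is Nisnevich, there is a DVR $R'$, \'etale over $R$ with residue field $k$, such that $\Spec R'\to X$ lifts to $X'$. Its completion is $\widehat R$. Let $x$ be a frame over its fraction field $K'$, and let $(hx,s)$ be a filling over $\widehat R$. If $h'\in\GL_N(K')$ is close enough to $h$, then $\pi^sh'x$ is integral and has the same reduction as $\pi^shx$. This gives a filling over $R'$ with the same central fiber. As in \cite[\S5]{BIS}, it glues with the given $K$-point, because $\sqrt[n]{\Spec R}$ is the pushout of $\Spec K$ and $\sqrt[n]{\Spec R'}$ along $\Spec K'$ \cite[Theorem B]{Rydh}.
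\end{proof}

\subsection{A first polystable filling}
The next statement is implicit in the proof of \cite[Proposition 3.2]{BIS}.

\begin{proposition}\label{prop:exists}
Every test diagram has a polystable filling.
\end{proposition}

\begin{proof}
We may assume that $R$ is complete. Let $x$ be a frame. Since $[V_K/\GL_N]\to\Spec K$ is a good moduli space, \cite[Lemma 3.1]{BIS} gives a cocharacter $\eta$ of $\GL_{N,K}$ such that $x^0=\lim_{t\to0}\eta(t)x$ exists and lies in the closed orbit. By \cite[Theorem 1.1]{BIS}, the test diagram defined by $x^0$ has a polystable filling $(hx^0,s)$. The points $\eta(\pi^i)x$ converge $\pi$-adically to $x^0$. So for $i\gg0$ the pair $(h\eta(\pi^i)x,s)$ is a filling of $\xi$ with the same central fiber.
\end{proof}

\section{Complete case}

In this section $R$ is complete, and we keep the notation of Section \ref{sec:coordinates}. We change a filling by applying $\pi^\lambda$, where $\lambda$ is a rational cocharacter of the automorphism group of its central fiber. This is in the spirit of Langton's elementary modifications \cite{Langton}. To control how large $\lambda$ can be, we first move the filling into a partial slice to the orbit, an idea taken from \cite{Luna}. We then show that, starting from a polystable filling, every other filling lies in such a direction.

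\subsection{Adapted frames}
Let $(x,s)$ be a filling of order $m$ with central fiber $\gamma=(y,\phi)$. Write $\tilde x=\pi^sx$, let $\fm\subset A$ be the ideal of $y$, and let $O\subset V_k$ be its orbit, so that $N_y=T_yV_k/T_yO$.

Suppose that a maximal split torus $S$ of $Z_\gamma$ lies in $T$. Then $X^*(D)$ is a quotient of $\Z^N$. It therefore grades $A$, and $\fm$ is homogeneous. For $\chi\in\Z^N$ we have $a(\chi|_D)\equiv\langle\chi,s\rangle$ modulo $\Z$. Consequently
\begin{gather}
s+\lambda\in\tfrac1n\Z^N\iff\lambda\in\Lambda_n\qquad\text{for }\lambda\in X_*(S)_\Q,\label{eq:level}\\
f(\pi^sx')\in\pi^{a(\chi)}K\qquad\text{for $x'\in V(K)$ and $f\in A$ of $D$-weight $\chi$.}\label{eq:coset}
\end{gather}
The \emph{moving part} of a representation of $S$ is the sum of its weight spaces of nonzero weight.

\begin{definition}
The pair $(x,s)$ is \emph{adapted} if a maximal split torus $S$ of $Z_\gamma$ lies in $T$, and there are $D$-eigenfunctions $f_1,\dots,f_l\in A$ which vanish at $\tilde x$ and whose differentials form a basis of the moving part of $T_y^*O$.
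\end{definition}

\begin{lemma}\label{lem:adapted}
Every filling is represented by an adapted pair.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:frames}(2), we may replace $\tilde x$ by its translate under any element of
\[
\Gamma=\GL_N(R_m)\cap\pi^s\GL_N(K)\pi^{-s}.
\]
The centralizer $H$ of $\phi_s$ in $\GL_N$ is a product of general linear groups containing $T$, and $H(R)\subset\Gamma$. An element of $H(k)$ conjugates $S$ into $T$. Lifting it to $H(R)$, we may assume $S\subset T$.

By Lemma \ref{lem:tangent} there are off-diagonal matrix units $E_1,\dots,E_l$ mapping to a basis of the moving part of $T_yO$. Let $\alpha_i$ be the $D$-weight of $E_i$. Lift the dual basis to $D$-eigenfunctions $f_i\in\fm$; then $f_i$ has weight $\alpha_i$. Put
\[
I=\prod_{i=1}^l\big(\pi^{a(\alpha_i)}K\cap\pi^{1/m}R_m\big),\qquad u(c)=\prod_{i=1}^l(1+c_iE_i),\qquad\Psi(c)=\big(f_i(u(c)\tilde x)\big)_i.
\]
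For $c\in I$, the matrix $u(c)$ lies in $\Gamma$ and reduces to $1$. So $\Psi(I)\subset I$ by \eqref{eq:coset}. The map $\Psi$ is polynomial over $R_m$, and its Jacobian at $0$ reduces to the identity. Hence $c\mapsto c-\Psi(c)$ is a contraction of the complete space $I$. If $c$ is its fixed point, then all the $f_i$ vanish at $u(c)\tilde x$.
\end{proof}

\begin{proposition}\label{prop:move}
Let $(x,s)$ be adapted, and put $F=\{\lambda\in X_*(S)_\Q\mid s+\lambda\in P(x)\}$.
\begin{enumerate}
\item We have $Q\subset F$. In particular $0\in F^\circ$.
\item If $\lambda\in F^\circ$, then $x_{s+\lambda}=y$.
\item If $\lambda\in F\setminus F^\circ$, then $x_{s+\lambda}$ does not lie in $O$, and the closure of its orbit contains $O$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Complete the $f_i$ to a basis of $T_y^*V_k$ by $D$-eigenfunctions in $\fm$. We can take these to be $g_1,\dots,g_q$, of weights $\chi_1,\dots,\chi_q$, together with functions $h_i$ whose weights are trivial on $S$. Fix $\lambda\in Q$. We must show that every $D$-eigenfunction $f\in A$, of weight $\chi$, satisfies
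\begin{equation}\label{eq:ineq}
v(f(\tilde x))+\langle\chi,\lambda\rangle\geq0.
\end{equation}
This is clear for the $h_i$, and it holds for the $f_i$ because they vanish at $\tilde x$. The number $v(g_j(\tilde x))$ is positive, and by \eqref{eq:coset} it is infinite or congruent to $a_j$ modulo $\Z$. It is therefore at least $a_j$, so \eqref{eq:ineq} holds for $g_j$. Hence it holds for all monomials in these functions. For any $M$, a general $f$ is congruent modulo $\fm^M$ to an $R$-linear combination of such monomials of weight $\chi$. Elements of $\fm^M$ have valuation at least $M/m$ at $\tilde x$, so \eqref{eq:ineq} follows on taking $M$ large.

(2) For a $T$-eigenfunction $f$, the function $\ell_f$ is nonnegative on $s+F$. So either it is positive on $s+F^\circ$, or it vanishes identically there and the weight of $f$ is trivial on $S$. In both cases $f(x_{s+\lambda})=f(x_s)$.

(3) Put $y'=x_{s+\lambda}$. By (2) and Lemma \ref{lem:frames}(3), there is $\eta\in X_*(S)$ such that $t\mapsto\eta(t)y'$ extends to a map $c\colon\bA^1\to V_k$ with $c(0)=y$. This gives the second claim. Since $\lambda$ is on the boundary of $F$, some $T$-eigenfunction $f$ of nonzero $S$-weight has $\ell_f(s+\lambda)=0$, that is, $f(y')\neq0$.

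Suppose that $y'\in O$. The $f_i$ are $S$-eigenfunctions, so they vanish at $\pi^\lambda\tilde x$, at $y'$, and along $c$. Thus $c$ factors through the $S$-stable scheme $W=O\cap\{f_1=\dots=f_l=0\}$. The torus $S$ acts trivially on $T_y^*W$, hence on every infinitesimal neighborhood of $y$ in $W$. So $f$ is zero in $\widehat\cO_{W,y}$, and $f\circ c=0$. This contradicts $f(y')\neq0$.
\end{proof}

\subsection{Comparison with a polystable filling}

\begin{lemma}\label{lem:direction}
Let $(x,s)=(x',\sigma)$ be a polystable filling, let $\gamma=(x_s,\phi_s)$, and let $g$ be as in Lemma \ref{lem:frames}(2). Suppose that $\sigma+\eta\in P(x')\cap\frac1n\Z^N$. Then $\bar g=uc$ with $u,c\in\GL_N(k)$, where $(u-1)_{ij}=0$ unless $\eta_i>\eta_j$, and $\nu=c^{-1}\eta c$ is a rational cocharacter of $Z_\gamma$. If $S$ is chosen to contain $\nu$, then $\nu\in\Lambda_n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:frames}(3), the point $x'_\sigma$ has a limit $y_0$ under a positive multiple of $\eta$. The orbit of $x'_\sigma$ is closed, so it contains $y_0$. Lemma \ref{lem:split} gives $x'_\sigma=uy_0$, where $u$ has the required shape and commutes with $\phi_\sigma$. The element $c=u^{-1}\bar g$ carries $(x_s,\phi_s)$ to $(y_0,\phi_\sigma)$. Since $\eta$ fixes $y_0$ and commutes with $\phi_\sigma$, the first claim follows.

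The weights $\chi$ of $D$ on $k^N$ generate $X^*(D)$. As $c$ conjugates $(\phi_s,\nu)$ to $(\phi_\sigma,\eta)$, each such weight has $a(\chi)\equiv\sigma_i$ and $\langle\chi,\nu\rangle=\eta_i$ for some $i$. So $\nu\in\Lambda_n$.
\end{proof}

When $G_y^0$ is commutative, one frame accounts for all the fillings.

\begin{proposition}\label{prop:commutative}
In Proposition \ref{prop:move}, suppose that $\gamma$ is polystable and $G_y^0$ is commutative.
\begin{enumerate}
\item Every filling equals $(x,s+\lambda)$ for some $\lambda\in F$. Hence
\[
\Sigma(\xi)=\{n\mid F\cap\Lambda_n\neq\emptyset\},\qquad\Sigma^{\ps}(\xi)=\{n\mid F^\circ\cap\Lambda_n\neq\emptyset\}.
\]
\item Every minimal face of $F$ meets $\Lambda_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $(x,s)$ and the given filling as $(x',\sigma)$ and $(x',\sigma+\eta)$. The pairs $(\tau,\lambda)\in[0,1]\times F$ with $(x',\sigma+\tau\eta)=(x,s+\lambda)$ form a polyhedron containing $(0,0)$. Choose such a pair with $\tau$ maximal, let $g\in\GL_N(R_\infty)$ be the corresponding matrix, and suppose that $\tau<1$.

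By Lemma \ref{lem:frames}(3), the filling $(x',\sigma+\tau\eta)$ is polystable. Proposition \ref{prop:move} then gives $\lambda\in F^\circ$ and $x_{s+\lambda}=y$. Apply Lemma \ref{lem:direction} to this filling and the vector $(1-\tau)\eta$. We get $\bar g=uc$, where $\nu=c^{-1}\eta c$ is a rational cocharacter of $G_y$ commuting with $\phi_{s+\lambda}$. As $G_y^0$ is commutative, $\nu$ commutes with $S$, and hence with $\phi_s$. By maximality of $S$, we have $\nu\in X_*(S)_\Q\subset\Q^N$.

Now $c_{ij}=0$ unless $\eta_i=\nu_j$, so $\bar g_{ij}=0$ unless $\eta_i\geq\nu_j$. Also $\sum\eta_i=\sum\nu_j$. It follows that $\pi^{\epsilon\eta}g\pi^{-\epsilon\nu}\in\GL_N(R_\infty)$ and $\lambda+\epsilon\nu\in F$ for small $\epsilon>0$. This contradicts the maximality of $\tau$. So $\tau=1$, and the formulas follow from \eqref{eq:level} and Proposition \ref{prop:move}.

(2) Let $\Phi$ be a minimal face, let $\lambda\in\Phi$, and let $\gamma'$ be the central fiber of $(x,s+\lambda)$. The subtorus $S_\Phi\subset S$ parallel to $\Phi$ lies in $Z_{\gamma'}$, because each $\ell_f$ is constant on the affine space $s+\Phi$. Choose an adapted pair $(x',\sigma)$ for this filling, with torus $S'$ and polyhedron $F'$. By (1) and Lemma \ref{lem:frames}(2), equality of fillings defines an injection $F'\to F$. Its graph is convex, so it is affine. It sends the interior point $0$ into the face $\Phi$, hence it sends all of $F'$ into $\Phi$. Thus $\dim S'\leq\dim S_\Phi$, and $S_\Phi$ is a maximal split torus of $Z_{\gamma'}$. Since $\ind\gamma'\mid e$, Lemma \ref{lem:lattice}(1) and \eqref{eq:level}, applied to $\gamma'$, show that $s+\Phi$ meets $\frac1e\Z^N$.
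\end{proof}

\section{Proofs of the main theorems and applications}

By Lemma \ref{lem:complete} we may assume that the DVRs are complete.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Existence is Proposition \ref{prop:exists}. If $n\in\Sigma(\xi)$, then Lemmas \ref{lem:frames}(1) and \ref{lem:direction} show that $\Lambda_n\neq\emptyset$. So (1) follows from Lemma \ref{lem:lattice}(1). Represent the polystable filling by an adapted pair $(x,s)$. By Proposition \ref{prop:move} and \eqref{eq:level}, each $\lambda\in F\cap\Lambda_n$ gives a filling of order $n$, which is polystable if $\lambda\in F^\circ$. As $Q\subset F$, this proves (2). For (3), apply Lemma \ref{lem:lattice}(2) to $Q$ in the first case, and to $F$ in the second, using Proposition \ref{prop:commutative}(2).
\end{proof}

Every twisted point $\gamma=(y,\phi)$ over $k$ is a central fiber. Indeed, for $R=k[[\pi]]$ the composition
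\[
f_\gamma\colon\sqrt[m]{\Spec R}\to\cB\bmu_{m,k}\to\cB G_y\to\cX
\]
is a filling of a test diagram $\xi_\gamma$ whose map to $X$ factors through $\Spec k$.

\begin{proof}[Proof of Proposition \ref{prop:e}]
Suppose that $e\mid n$, and let $f$ be a filling. Among the fillings whose central fiber lies over a generization of that of $f$, choose one whose central fiber $\gamma=(y,\phi)$ has an orbit of maximal dimension. Represent it by an adapted pair $(x,s)$. By Proposition \ref{prop:move}(3), the polyhedron $F$ has empty boundary, so $F=X_*(S)_\Q$. Since $\ind\gamma\mid n$, there is some $\lambda\in\Lambda_n$. The filling $(x,s+\lambda)$ has order $n$, and $x_{s+\lambda}=y$.

Conversely, let $n$ have the stated property and let $\gamma=(y,\phi)$ be any twisted point. Applying the property to $f_\gamma$ gives a map $\sqrt[n]{\Spec k[[\pi]]}\to\cX\times_Xk$. It sends the generic point to $y$, and the closed point to a generization of $y$, hence to $y$. Its source is reduced, so it factors through the locally closed substack $\cB G_y$.

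There is a linearly reductive subgroup $L\subset G_y$ which contains the image of $\phi$ and admits a retraction $G_y\to L$. In positive characteristic take $L=G_y$, by Lemma \ref{lem:nice}. In characteristic $0$ take a Levi subgroup containing the image of $\phi$ \cite{Mostow}. Composing both fillings with $\cB G_y\to\cB L$, we can apply Theorem \ref{thm:local}(1) to $\cB L\to\Spec k$. It shows that $\phi^n$ factors through a split torus of $L$ centralizing $\phi$. So $\ind\gamma\mid n$ for all $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Propositions \ref{prop:exists} and \ref{prop:e}. If $n\in\Sigma(\cX)$, then Theorem \ref{thm:local}(1), applied to $\xi_\gamma$ for each polystable $\gamma$, gives $d\mid n$. The rest of (2) follows from Theorem \ref{thm:local}(3) and Lemma \ref{lem:nice}.

For (3), write fillings of orders $n$ and $n'$ of a test diagram as $(x,s)$ and $(x,s')$. Then
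\[
s''=\frac{ns+n's'}{n+n'}\in P(x)\cap\tfrac1{n+n'}\Z^N.
\]
By Lemma \ref{lem:frames}(3), the filling $(x,s'')$ is polystable if either of the given ones is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}(1)]
By Theorem \ref{thm:local}(2) and Proposition \ref{prop:commutative}(1), it suffices to realize each polystable $\gamma=(y,\phi)$ over $k$ by an adapted pair with $F=Q$. Lift $y$ to $Y(k)$ so that $D\subset T$, and write $\phi=\phi_s$ with $s\in\frac1m\Z^N$. The affine scheme $Y_k=Y\times_Bk$ is smooth, and $T_yO\oplus N_y$ is a summand of the $D$-module $T_yY_k$. So $Y_k$ has a regular system of parameters at $y$ which consists of $D$-eigenfunctions and includes functions $f_i$ giving a basis of the moving part of $T_y^*O$, as well as further functions $g_j$ of weights $\chi_j$.

Define $\tilde x\in Y_k(k[[\pi^{1/m}]])$ by sending $g_j$ to $\pi^{a_j}$ and all other parameters to $0$. This point is $\phi$-equivariant. So $x=\pi^{-s}\tilde x$ is defined over $k((\pi))$, and its image in $X'$ is defined over $k[[\pi]]$. We obtain a test diagram and an adapted pair $(x,s)$ with central fiber $\gamma$. Since $g_j(\pi^\lambda\tilde x)=\pi^{a_j+\langle\chi_j,\lambda\rangle}$, we have $F\subset Q$, and so $F=Q$.
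\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}(2)]
We must show that $d\in\Sigma(\xi)$ for every $\xi$. Write $R=k[[\pi]]$, with $k$ containing the ground field, and put $Y_k=Y\times_Bk$. Let $(x,s)$ be an adapted polystable filling with central fiber $\gamma=(y,\phi)$, and put $G=G_y$. We use induction on $\dim G$. If $q=0$, then $Q=X_*(S)_\Q$ meets $\Lambda_d$ and we are done. Otherwise we deform $\xi$ to a diagram with a smaller stabilizer.

Choose $\lambda\in Q$ with $a_j+\langle\chi_j,\lambda\rangle=0$ for some $j$. Put $s'=s+\lambda$, and choose $m'$ with $s'\in\frac1{m'}\Z^N$. Then $\phi'=\phi_{s'}$ factors through $D$, and $\chi_j\circ\phi'=1$. The fixed scheme of $\phi'$ in $Y_k$ is smooth. Let $Z$ be its connected component through $y$. It contains $y'=x_{s'}$, because $y$ lies in the closure of $Ty'$.

Let $Y^<\subset Y_k$ be the preimage of the set of points of $X'$ over which all stabilizers have dimension less than $\dim G$. It is open, as good moduli space maps are closed. We claim that it meets $Z$. To check this we may assume that $k$ is algebraically closed. Luna's theorem \cite{Luna} gives a smooth affine $G$-stable slice $W\subset Y_k$ through $y$, with strongly \'etale maps $\GL_N\times^GW\to Y_k$ and $W\to T_y\cX$. Let $U\subset T_y\cX$ be the sum of the nontrivial isotypic components for $G^0$. The invariant quadratic form is nondegenerate on $U$, hence on $U^{\phi'}$. The latter space is nonzero, since it contains the weight space of $\chi_j$. Projecting to $U$ and applying the form gives a $G$-invariant function on $W$. It vanishes on $W^{G^0}$, and it is nonzero at a general point $w$ of the component of $W^{\phi'}$ through $y$. So the closed orbit in $\overline{Gw}$ is not fixed by $G^0$. Strongly \'etale maps preserve closed orbits and stabilizers, and the closed orbit has the largest stabilizer in its fiber. Hence $w\in Z\cap Y^<$, proving the claim.

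As $Z$ is smooth and connected, there is $z\in Z(k[[\theta]])$ with closed point $y'$ and generic point in $Y^<$. Choose formal coordinates on $Y_k$ at $y'$ which are $\phi'$-eigenfunctions, and add $z$ to $\pi^{s'}x$ in these coordinates. The sum is a $\phi'$-equivariant point over $k[[\theta,\pi^{1/m'}]]$. So it equals $\pi^{s'}x_\theta$ for some $x_\theta\in Y_k(k[[\theta]]((\pi)))$, which specializes to $x$ at $\theta=0$. Over $k((\theta))[[\pi]]$, the point $x_\theta$ defines a test diagram to which the inductive hypothesis applies. Thus $\pi^\sigma hx_\theta$ is $\pi$-integral for some $\sigma\in\frac1d\Z^N$ and $h\in\GL_N(k((\theta))((\pi)))$.

This condition depends only on the periodic lattice chain defined by $(h,\sigma)$. Such chains are parametrized by an ind-projective partial affine flag variety of $\GL_N$ (see \cite{PR}), and over a local ring each of them is a translate of the standard chain. By the valuative criterion of properness we may therefore take $h\in\GL_N(k[[\theta]]((\pi)))$. The coordinates of $\pi^\sigma hx_\theta$ then lie in $k[[\theta]][[\pi^{1/d}]]$. Setting $\theta=0$ gives a filling of $\xi$ of order $d$.
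\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1) The stack classifies line bundles $L_0,\dots,L_r$ with sections $z_i$ and a trivialization of $\bigotimes L_i^{w_i}$. Its good moduli space is $\bA^1$, via $\prod z_i^{w_i}$. Given a test diagram, choose generators $l_i$ of $L_i$ over $K$, with $l_i=z_i$ whenever $z_i\neq0$. Let $c=v(\prod l_i^{w_i})$. If no $z_i$ vanishes, then $c\geq0$. Otherwise we rescale a generator so that $c>0$.

An extension of $L_i$ to the $n$th root stack is generated by $\pi^{-k_i/n}l_i$ for some $k_i\in\Z$. These extensions form a filling exactly when $\sum k_iw_i=nc$ and $k_i\geq0$ whenever $z_i\neq0$. If $c=0$, the choice $k_i=0$ is a polystable filling. If $c>0$, a filling is polystable exactly when $k_i>0$ whenever $z_i\neq0$. The diagram with $z=(\pi,1,\dots,1)$, when $w_0=1$, has $c=1$ and no vanishing section; for general $w$, take $z_i=1$ and scale the trivialization by $\pi$. This shows that the stated conditions on $n$ are necessary. Multiplying a solution by $c$ shows that they are sufficient.

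For $w=(1,\delta,\dots,\delta)$, the group $H\cong\Gm^r$ acts with weights $\chi_1,\dots,\chi_r$, which form a basis, and $\chi_0=-\delta(\chi_1+\dots+\chi_r)$. Each stabilizer is a split torus or the product of a split torus with $\bmu_\delta$, and the latter case occurs. So $e=\delta$. The only polystable point with nontrivial stabilizer is the origin, where $D=S=H$. Hence $d=1$ and $b=r\delta$.

(2) Let $k$ be the ground field, and identify $U^{\oplus\dim U}$ with $\End(U)$, on which $G$ acts by left multiplication. The $\chi_j$ are, up to repetition, the weights of $D$ on $U$ which are nontrivial on $S$. Embed $G$ in $\GL_N$ so that $U$ is a subrepresentation of $k^N$ and $\phi=\phi_s$. We use the chart $Y=\GL_N\times^G\End(U)$. Let $M\in\End(U)(k[[\pi^{1/m}]])$ act by $\pi^a$ on the subspace where $\phi(\zeta)=\zeta^{ma}$, for each $a\in(0,1]$. The point $[1,M]$ is $\phi$-equivariant. So it equals $\pi^sx$, where $(x,s)$ is a filling of a test diagram over $k[[\pi]]$ with central fiber $(0,\phi)$.

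Take any filling of order $n$, and write the two fillings as $(x',\sigma)$ and $(x',\sigma+\eta)$. Let $\bar g=uc$ and $\nu\in\Lambda_n$ be as in Lemma \ref{lem:direction}. Let $z\in U$ be a nonzero vector of weight $\chi_j$. The map $Y\to\bA^N$ given by $[h,M']\mapsto hM'z$ is equivariant and vanishes on the zero section. So the vector $\pi^\eta gMz=\pi^{a_j}\pi^\eta gz$ is integral, and it reduces to $0$ if the second filling is polystable. Now $cz$ has $\eta$-weight $\langle\chi_j,\nu\rangle$, and $u$ only adds terms of higher weight. Hence $gz$ has a unit coordinate of $\eta$-weight $\langle\chi_j,\nu\rangle$. It follows that $a_j+\langle\chi_j,\nu\rangle\geq0$, with strict inequality in the polystable case. So $\nu$ lies in $Q$, respectively in $Q^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
By \cite[Theorem 1.4]{BIS}, there is $M$ such that each of these test diagrams has a filling of some order. A Nisnevich cover of $X_\Q$ has sections over the strata of a finite stratification. So, after enlarging $M$, a chart of $\cX_\Q$ spreads out to a chart over $\Z[1/M]$. Lemmas \ref{lem:frames} and \ref{lem:complete} use only the chart. Thus, over $\widehat R$, some frame $x$ has $P(x)\neq\emptyset$. A minimal face of $P(x)$ is the solution set of equations $\langle\omega,s\rangle=c_\omega$, with $c_\omega\in\Z$ and $\omega$ in a subset of $\Omega$. By Cramer's rule it meets $\frac1n\Z^N$, where $n$ is the least common multiple of the nonzero minors of the matrix with rows $\Omega$.
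\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tame}]
The first claim follows from Theorem \ref{thm:local}(1) and (3). For the second, write $\bmu_m=\bmu_{p^i}\times\bmu_{m'}$ with $p\nmid m'$. By Lemma \ref{lem:nice}, $G_y^0$ is a split torus. The fixed subgroup of $\bmu_{m'}$ in it is smooth, so its identity component is a split torus. This torus contains $\phi(\bmu_{p^i})$ and centralizes $\phi$. Hence $\ind\gamma\mid m'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fano}]
The K-moduli stack with fixed dimension and volume is of finite type with affine diagonal, and it has a proper good moduli space; see \cite{LXZ} and the references there. So $Y_K$ defines a test diagram, and by Theorem \ref{thm:main} we can take for $n_0$ any multiple of $d$ greater than $b$.

By Theorem \ref{thm:local}(3), it remains to show that $\ind\gamma\mid c^2$ when $k$ is algebraically closed. This is the algebraic form of Segal's bound for Cartan subgroups \cite[\S1]{Segal}. Let $g$ generate $\phi(\bmu_m)$, and let $L$ be the centralizer of $S$ in $G_y^0$. It is a connected reductive group normalized by $g$. If its derived group were nontrivial, then $g$ would centralize a nontrivial torus in it \cite[Proposition 3]{Serre}, contradicting the maximality of $S$. So $L$ is a torus, and it contains $g^c$. The homomorphism $z\mapsto\prod_{i=0}^{c-1}g^izg^{-i}$ maps $L$ onto a subtorus centralized by $g$, hence into $S$. It sends $g^c$ to $g^{c^2}$. Thus $g^{c^2}\in S$.
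\end{proof}

\end{document}
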